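\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\Fav}{F_{\rm av}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Small data blow-up and modified scattering for the cubic NLS with magnetic confinement in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

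\begin{abstract}
We study the cubic Schr\"odinger equation on $\R^{2k+1}$ with a constant magnetic field of maximal rank. For every $k$ and almost every field, small smooth localized data give global solutions with modified scattering. For large $k$, localization along the field cannot be dropped: the focusing equation blows up in finite time from Schwartz data that are arbitrarily small in a Sobolev space of order larger than half the dimension. Both results come from a global-in-time approximation by the time-averaged model.
\end{abstract}

\section{Introduction}
\subsection{The model and its time average}
This paper concerns the equation
\begin{equation}\label{mag}
i\pa_t\psi=\sum_{j=1}^k\om_j(-i\nabla_{x_j}+x_j^\perp)^2\psi-\pa_z^2\psi+\mu|\psi|^2\psi ,
\end{equation}
where $x=(x_1,\dots,x_k)\in(\R^2)^k$, $z\in\R$, $\om_j>0$ and $\mu=\pm1$. Every constant magnetic field of rank $2k$ on $\R^{2k+1}$ leads to \eqref{mag} after a change of gauge and a linear change of variables.

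Put $H_j=-\Delta_{x_j}+|x_j|^2$. The operator $(-i\nabla_{x_j}+x_j^\perp)^2-H_j$ generates rotations of the $j$-th plane. In a rotating frame, \eqref{mag} therefore becomes the equation with a partial harmonic trap,
\begin{equation}\label{nls}
i\pa_t\psi=\cD\psi+\mu|\psi|^2\psi,\qquad \cD=\sum_j\om_jH_j-\pa_z^2. \tag{NLS}
\end{equation}
We work with \eqref{nls}. All results transfer to \eqref{mag}.

Let $U(\theta)=\exp(-i\sum\theta_jH_j)$ for $\theta\in\T^k=(\R/2\pi\Z)^k$, and let $d\theta$ be the normalized measure. For rationally independent $\om_j$, the time average of the nonlinearity is
\[
\Fav(f,g,h)=\int_{\T^k}\cN_\theta(f,g,h)\,d\theta,\qquad
\cN_\theta(f,g,h)=U(-\theta)\big[U(\theta)f\,\overline{U(\theta)g}\,U(\theta)h\big].
\]
We write $\Fav(f)=\Fav(f,f,f)$, and likewise for other trilinear maps. The associated resonant system is
\begin{equation}\label{fr}
i\pa_\tau G=\mu\Fav(G). \tag{FR}
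\end{equation}
Here $G=G(\tau,x,\z)$, and the variable $\z$ dual to $z$ is only a parameter.

\subsection{Previous studies}
With two or more free directions, small solutions of confined cubic equations scatter; see \cite{TV,ACS}. With one free direction the nonlinearity is long range. Modified scattering for small localized data was proved in \cite{HPTV} on $\R\times\T^d$, and in \cite{HT} for an isotropic trap in $d$ directions. Both works require $d\le4$, because they control the resonant system by its conserved $H^1$ norm. Diophantine waveguides are treated in \cite{CS}.

For $k=1$, the averaged model of \eqref{mag} was derived in \cite{FMS}, and \eqref{fr} is the continuous resonant equation of \cite{FGH,GHT}. Kawakami \cite{K} showed that the averaged model approximates the equation for all time. In particular, a prescribed small solution of the model is followed by a true solution, with an error that decays as a power of time.

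Confinement also permits energy transfer to high frequencies. This is known on $\T^2$ \cite{CKSTT,Chen}, on $\R\times\T^d$ \cite{HPTV}, and for harmonic oscillators with an external time-dependent potential \cite{FR,Cha}. All these solutions are global. In an energy supercritical problem, one may ask whether such a transfer can end in a singularity, however small the data. This is the scenario proposed in \cite{BR} for anti-de Sitter space.

\subsection{Our aim and strategies}
Our aim is to decide whether small solutions of \eqref{mag} are global in high dimensions, where the energy gives no control. To our knowledge this was open both for localized data and for data small in a Sobolev space. We know of no earlier blow-up from arbitrarily small Sobolev data, of order above half the dimension, for an unforced Schr\"odinger equation with nonlinearity $\pm|\psi|^2\psi$.

The starting point is that $\Fav$ is a tensor product of two-dimensional averages. It is therefore bounded on $L^2$ in every dimension, and invariant under a separate dilation of each plane. The first property gives global existence for localized data by the scheme of \cite{HPTV,HT}.

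For blow-up we use the idea of \cite{K}: design a solution of the averaged model, and realize it by integrating the true equation backward from a large time. By the second property, a squeezed Gaussian is a stationary wave of \eqref{fr}. We show that it changes the frequency of a weak perturbation by a power of that frequency. This works only for a narrow band of frequencies. We therefore use different squeezings for different $\z$, so that the bands add up to one concentrated bump near $t=z=0$. For generic $\om$ the planes rarely focus together, and the perturbation is almost linear until the bump forms. Glassey's argument \cite{Gl}, applied to a converging wave as in \cite{CW}, then gives blow-up. The dilation symmetry of the two-dimensional oscillator was used to produce growth in a different way in \cite{FR,Cha}.

\subsection{Main results}
We use the norms
\[
\|\psi\|_{\Sigma^s}=\|\psi\|_{H^s(\R^{2k+1})}+\||x|^s\psi\|_{L^2},\qquad
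\|\psi\|_{S^s}=\|\psi\|_{\Sigma^s}+\||z|^s\psi\|_{L^2}.
\]
Thus $\Sigma^s$ is the domain of $\cD^{s/2}$. Almost every $\om$ satisfies, for some $c>0$,
\begin{equation}\label{dio}
|\om\cdot l|\ge c|l|^{-k}\qquad (l\in\Z^k\setminus\{0\}).
\end{equation}
The first theorem treats localized data, with no restriction on the dimension.

\begin{thm}\label{main1}
Let $k\ge1$, $\mu=\pm1$, and assume \eqref{dio}. If $\ep=\|\psi(0)\|_{S^{30k}}$ is small enough, the solution of \eqref{nls} exists for all $t\ge0$ and
\[
\|\psi(t)\|_{L^\infty_zL^2_x}\lesssim\ep\langle t\rangle^{-1/2},\qquad
\|e^{it\cD}\psi(t)\|_{S^{30k}}\lesssim\ep\langle t\rangle^{C\ep^2}.
\]
Moreover, there is a solution $G$ of \eqref{fr} such that
\[
\|\mathcal F_ze^{it\cD}\psi(t)-G(\tfrac12\log t)\|_{L^2}\lesssim\ep t^{-1/2}\qquad(t\ge1).
\]
\end{thm}

The second theorem is the main result. It shows that small data global existence fails in $\Sigma^s$.

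\begin{thm}\label{main2}
There is an absolute constant $C_0$ with the following property. Let $r\ge1$ and $k\ge C_0r$ be integers, and let $\mu=\pm1$. For almost every $\om\in(0,\infty)^k$ there are solutions $\psi_n$ of \eqref{nls} with Schwartz initial data such that
\[
\|\psi_n(0)\|_{\Sigma^{k+r}}\to0,\qquad \sup_{t\ge0}\|\psi_n(t)\|_{L^\infty}\to\infty ,
\]
where the supremum is over the lifespan. If $\mu=-1$, every $\psi_n$ blows up in finite time.
\end{thm}

The scaling critical exponent is $k-\frac12$, and $\Sigma^{k+r}$ is an algebra contained in $C^{r-1}$. So these are small classical data. The theorem does not cover smallness in all $\Sigma^s$ in a fixed dimension, moderate dimensions, or resonant $\om$. It makes no claim of blow-up for $\mu=1$.

\subsection{Organization of the paper}
Section \ref{preli} sets up the norms. Section \ref{reson} constructs the resonant solution behind Theorem \ref{main2}. Section \ref{struc} contains the averaging estimates, and Section \ref{proofs} proves the two theorems.

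\section{Preliminaries}\label{preli}
\subsection{Notation}
We put $H=\sum H_j$. Fourier transforms are unitary, and $\hat f=\mathcal F_zf$. Implicit constants may depend on $k$, $\om$ and the number of derivatives involved.

A \emph{generator} is a real linear combination of the coordinates and the operators $-i\pa$. A \emph{word} is a product of generators. Every generator $\Gamma$ satisfies
\begin{equation}\label{leib}
\Gamma(f\bar gh)=(\Gamma f)\bar gh-f\,\overline{\Gamma g}\,h+f\bar g\,\Gamma h .
\end{equation}
Conjugation by $U(\theta)$ rotates the pair $(x_j,-i\nabla_{x_j})$ by the angle $2\theta_j$. Hence the rule \eqref{leib} also holds for $\cN_\theta$ and $\Fav$. By translation invariance of $d\theta$, it holds for $\Fav$ with $\Gamma=H$ as well.

We use the standard local theory in $\Sigma^s$ and $S^s$ for integers $s\ge k+1$. These regularities persist as long as $\|\psi\|_{L^\infty}$ stays bounded.

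\subsection{Other norms}
For $L\ge1$ and functions of $x$, let
\[
\|f\|_{s,L}=\sum_{|\alpha|+|\beta|\le s}L^{-|\alpha|-|\beta|}\|x^\alpha\pa_x^\beta f\|_{L^2}\simeq\|(1+L^{-2}H)^{s/2}f\|_{L^2}.
\]
The group $U(\theta)$ is bounded in this norm, and $\|f\|_{L^\infty}\lesssim L^k\|f\|_{k+1,L}$, uniformly in $L$.

For functions of $z$, let $\|u\|_{Z_t}^2=\|u\|_{H^4}^2+\|(z+2it\pa_z)u\|_{L^2}^2$. Then $e^{it\pa_z^2}:Z_0\to Z_t$ is an isometry and $\|u\|_{L^\infty}\lesssim\langle t\rangle^{-1/2}\|u\|_{Z_t}$. Consequently
\begin{equation}\label{Zt}
\|u_1\bar u_2u_3\|_{Z_t}\lesssim\langle t\rangle^{-1}\prod\|u_i\|_{Z_t}.
\end{equation}

Given a large number $N$, let $X_t$ and $Y$ denote the norm $\|\cdot\|_{4k,N}$ for functions with values in $Z_t$ and in $H^3_z$, respectively. We also put
\[
[W]_t=\sum_{|\beta|\le4k}N^{-|\beta|}\sup_x\|\pa_x^\beta W\|_{Z_t},\qquad
[W]_\infty=\sum_{\substack{|\alpha|+|\beta|\le4k\\ j\le3}}N^{-|\alpha|-|\beta|}\|x^\alpha\pa_x^\beta\pa_z^jW\|_{L^\infty}.
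\]
The Leibniz rule and \eqref{Zt} give, wherever the conjugate is placed,
\begin{equation}\label{prod}
\begin{aligned}
\|W_1\overline{W_2}W_3\|_{X_t}&\lesssim\langle t\rangle^{-1}[W_1]_t[W_2]_t\|W_3\|_{X_t},\\
\|W_1\overline{W_2}W_3\|_{Y}&\lesssim[W_1]_\infty[W_2]_\infty\|W_3\|_{Y}.
\end{aligned}
\end{equation}
Any bracket may be replaced by $N^k\|W_i\|_{X_t}$, respectively $N^k\|W_i\|_Y$. To see this, apply Sobolev's inequality to the factors carrying at most $2k$ derivatives in $x$.

\subsection{Full nonlinearity}
For $t\ge1$ write
\begin{equation}\label{self}
\psi(t,x,z)=(2it)^{-1/2}e^{iz^2/4t}\,\big(U(\om t)f\big)(t,x,z/2t).
\end{equation}
This is an $L^2$ isometry, under which $-i\pa_z$ becomes $\z-\frac i{2t}\pa_\z$. We have $\mathcal F_ze^{it\cD}\psi=e^{i\pa_\z^2/4t}f$, and \eqref{nls} becomes
\begin{equation}\label{feq}
i\pa_tf=-\frac1{4t^2}\pa_\z^2f+\frac\mu{2t}\cN_{\om t}(f).
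\end{equation}

We use the following form of Gronwall's lemma several times. Let $W$ solve \eqref{nls} or \eqref{feq} up to a residual $\mathcal E$. Take a norm that controls $L^\infty$ and in which the linear flow is uniformly bounded. Suppose that the nonlinear terms at $W+e$ and $W$ differ by at most $h(t)\|e\|$ whenever $\|e\|\le\rho$. Then the exact solution $W+e$ exists and satisfies, for $t\le t'$,
\begin{equation}\label{gron}
\|e(t)\|\le Ce^{C\int_t^{t'}h}\|e(t')\|+C\int_t^{t'}e^{C\int_t^{t''}h}\|\mathcal E(t'')\|\,dt'',
\end{equation}
as long as the right side stays below $\rho$.

\section{The resonant system}\label{reson}
\subsection{Basic properties}
Let $\gamma=2^{k/2}e^{-|x|^2/2}$. Functions radial in each $x_j$ have the orthonormal basis $\prod_j\pi^{-1/2}L_{n_j}(|x_j|^2)e^{-|x_j|^2/2}$, where $L_n$ is the Laguerre polynomial. On this basis $H_j=4n_j+2$, and the Fourier transform in $x$ equals $(-1)^{\sum n_j}$. Let $A$ be the diagonal operator with eigenvalues
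\[
A(n)=\prod_j4^{-n_j}\binom{2n_j}{n_j}=\prod_j\frac{\Gamma(n_j+\frac12)}{\sqrt\pi\,\Gamma(n_j+1)} .
\]
The last formula defines $A(n)$ for real $n_j\ge0$. Each factor is asymptotic to $(\pi n_j)^{-1/2}$, and these asymptotics can be differentiated.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] We have $\|U(\theta)f\|_{L^4(\T^k\times\R^{2k})}\lesssim\|f\|_{L^2}$. Hence $\Fav$ is bounded on $L^2$ and in each norm $\|\cdot\|_{s,L}$, uniformly in $L$. Moreover,
\begin{equation}\label{bern}
\big\|[U(\theta)f]_\infty\big\|_{L^4_\theta}\lesssim N^{k/2}\|f\|_{5k,N}.
\end{equation}
\item[(ii)] $\Fav$ commutes with the $L^2$-preserving dilation of each plane.
\item[(iii)] Let $w$ be radial in each plane. Then $\Fav(w,\gamma,\gamma)=Aw$ and $\|Uw\,U\gamma\|_{L^2_{\theta,x}}=\|A^{1/2}w\|_{L^2}$. If $w\perp\gamma$, then $\Fav(\gamma,w,\gamma)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
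For $k=1$, the lens transform gives (see \cite[Section 2]{GHT})
\[
\langle\Fav(f_1,f_2,f_3),f_4\rangle=\frac2\pi\int_\R\int_{\R^2}e^{it\Delta}f_1\,\overline{e^{it\Delta}f_2}\,e^{it\Delta}f_3\,\overline{e^{it\Delta}f_4}\,dx\,dt .
\]
This form is dilation invariant, and it is bounded by the Strichartz inequality. For general $k$, apply the $L^4$ bound in one plane at a time and use Minkowski's inequality. The bounds on $\Fav$ follow from H\"older's inequality and \eqref{leib}. The estimate \eqref{bern} follows from the embedding $W^{k,4}(\R^{2k})\subset L^\infty$ at scale $1/N$. The quadrilinear form factorizes on tensor products, which gives (ii) by density.

For (iii), $\Fav(\cdot,\gamma,\gamma)$ is the diagonal part of multiplication by $\gamma^2$. The generating function of $L_n$ gives
\[
\sum_{m,n}u^mv^n\int_0^\infty e^{-2y}L_m(y)L_n(y)\,dy=(2-u-v)^{-1},
\]
which yields the eigenvalues $A(n)$. The norm identity follows by pairing with $w$. Finally, $\Fav(\gamma,\cdot,\gamma)$ sends the mode $n$ to the mode $-n$, so it vanishes unless $n=0$.
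\end{proof}

The flow of \eqref{fr} conserves the $L^2_x$ norm. By (i) and \eqref{leib}, it is global and preserves the Schwartz class.

\subsection{A solution that changes frequency}
Let $N$ run through large powers of $2$, and set
\begin{equation}\label{param}
Q=N^{2r+4},\qquad \la^k=Q/N,\qquad M=N/\la,\qquad a=N^{-k/8},\qquad P=Q^{63}.
\end{equation}
In $Q^{O(1)}$ the exponent is an \emph{absolute} constant. Taking $C_0$ large, we can thus absorb any factor $Q^{O(1)}$ below into $N^{-k/8}$, and we have $M\ge\la^2$. A quantity is \emph{temperate} if it is $O(N^C)$ for some $C$, which may depend on $k$ and on the number of derivatives.

Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$. Let $\kappa>0$ be a constant, to be chosen in Section \ref{focus}. Let $w_0$ be the real function whose Fourier transform in $x$ is
\[
\kappa a^{-1}N^{1-2k}\la^{3k}\prod_j\varphi\big(\la^2\log(|\xi_j|/M)\big).
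\]
Put $\eta=\|w_0\|_{L^2}$. Direct computation on the Fourier side gives
\begin{equation}\label{w0}
a\eta\simeq N^{-k}Q,\qquad \|x^\alpha\pa^\beta w_0\|_{L^2}\lesssim M^{|\beta|}\eta,\qquad
\|(H_j-M^2)^iw_0\|_{L^2}\lesssim(\la^{-2}M^2)^i\eta .
\end{equation}
So, up to $O(N^{-\infty})$ in every norm $\|\cdot\|_{s,M}$, the function $w_0$ is spectrally supported where all $|H_j-M^2|\le\la^{-7/4}M^2$. In particular,
\begin{equation}\label{Aw}
\|A^{1/2}w_0\|_{s,M}\lesssim M^{-k/2}\eta,\qquad\|Aw_0\|_{s,M}\lesssim M^{-k}\eta .
\end{equation}
Let $n^*$ be the point with all $4n^*_j+2=M^2$. Define $T$ by $2T\pa_{n_1}A(n^*)=-\pi$, so that $T\simeq M^{k+2}$.

\begin{lemma}\label{slow}
For every $\sigma\ge0$, $\ \||\nabla|^\sigma e^{\pm2iTA}w_0\|_{L^2}\lesssim(\la^{-3/2}M)^\sigma\eta$.
\end{lemma}
\begin{proof}
By conjugation it suffices to treat the plus sign. Let $F(n)$ be the product of $e^{2iTA(n)+i\pi\sum n_j}$ and a smooth cutoff at scale $\la^{-7/4}M^2$, equal to $1$ on the spectral region above. Then $e^{2iTA}w_0$ is the Fourier transform of $F(n)w_0$, up to $O(N^{-\infty})$.

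The phase is stationary at $n^*$, and its derivatives of order $j\ge2$ are $O(M^{2-2j})$. Hence $|\pa^\alpha F|\lesssim\la^{-7|\alpha|/4}$. By Fourier inversion,
\[
F(n)w_0=\int_{\R^k}\check F(\theta)U(\theta)w_0\,d\theta,\qquad |\check F(\theta)|\lesssim_iN^{2k}(1+\la^{7/4}|\theta|)^{-i}\quad\text{for all }i.
\]
By \eqref{w0}, $\||x|^jU(\theta)w_0\|_{L^2}\lesssim(1+M|\theta|)^j\eta$. Therefore
\[
\||x|^jF(n)w_0\|_{L^2}\lesssim_jN^{2k}(\la^{-7/4}M)^j\eta .
\]
Interpolate this with $\|F(n)w_0\|_{L^2}\le\eta$, choosing $j\ge\sigma$ so large that $N^{2k/j}\le\la^{1/4}$.
\end{proof}

\begin{prop}\label{gsol}
Let $g(\tau,x)$ solve \eqref{fr} with $g(0)=\gamma+w_0$. There are scalars with $|c_1(\tau)|\le2$ and $|c_2(\tau)|=1$ such that, for each $s$ and all large $N$,
\[
\|g(\tau)-c_1\gamma-c_2e^{-2i\mu\tau A}w_0\|_{s,M}\le N^{-9k/8}\qquad(0\le\tau\le T).
\]
\end{prop}
\begin{proof}
We may take $s$ even and, by complex conjugation, $\mu=-1$. Write $g=e^{i\vartheta}(c\gamma+w)$ with $c>0$ and $w\perp\gamma$. Put $w_{\rm lin}=e^{-i\tau(1-2A)}w_0$ and $e=w-w_{\rm lin}$. Initially $e=O(N^{-\infty})$. Assume that $\|e\|_{s,M}\le N^{-9k/8}$, so that $\|w\|_{s,M}\lesssim\eta$.

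Conservation of mass gives $c=1+O(\eta^2)$. The $\gamma$-component of the equation then gives $\vartheta'=1+O(\eta^2)$. Let $\Pi^\perp$ be the projection onto $\gamma^\perp$. By Lemma \ref{basic},
\[
i\pa_\tau w=(1-2A)w-\Pi^\perp\big(2\Fav(w,w,\gamma)+\Fav(w,\gamma,w)\big)+O(\eta^3)
\]
in the norm $\|\cdot\|_{s,M}$.

Substitute $w=w_{\rm lin}+e$ in the quadratic terms. In a term containing $w_{\rm lin}$, pair this factor with $\gamma$ in $L^2_{\theta,x}$, and put the third factor and the test function in $L^4_{\theta,x}$. Powers of $H$ are distributed by \eqref{leib}, and $H\gamma=2k\gamma$. By Lemma \ref{basic}(iii) and \eqref{Aw}, such terms are $O(M^{-k/2}\eta^2)$. The remaining terms are $O(\|e\|_{s,M}^2)$. Since $\eta\simeq N^{-7k/8}Q$, Duhamel's formula gives
\[
\|e\|_{s,M}\lesssim M^{k+2}\big(M^{-k/2}\eta^2+\eta^3+N^{-9k/4}\big)\lesssim N^{-5k/4}Q^{O(1)}=o(N^{-9k/8}).
\]
This closes the bootstrap.
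\end{proof}

\subsection{Superposition in $\z$}
For $y\in[0,1]^k$, let $\Lambda_y$ be the $L^2$-preserving dilation that multiplies the frequency in the $j$-th plane by $\la e^{y_j}$. Then $\|\Lambda_yf\|_{s,N}\lesssim\|f\|_{s,M}$.

Divide $[0,1]$ into $P$ equal intervals. Take $\chi_p$ smooth, supported inside the $p$-th interval, and equal to $1$ except within $P^{-2}$ of its ends. We require $0\le\chi_p\le1$ and $|\pa^j\chi_p|\lesssim P^{2j}$. Given points $y^1,\dots,y^P$, set
\begin{equation}\label{G}
G(\tau,\cdot,\z)=a\sum_p\chi_p(\z)\,\Lambda_{y^p}\,g\big(a^2\chi_p(\z)^2\tau\big),\qquad0\le\tau\le T/a^2.
\end{equation}
This solves \eqref{fr} by Lemma \ref{basic}(ii). By Proposition \ref{gsol} and the equation for $g$, all Schwartz seminorms of $G$ and $\pa_\tau G$ are temperate, uniformly in $\tau$. Write $G(0)=\hat b_0+\hat\ell_0$, where
\[
\hat b_0=a\sum_p\chi_p\Lambda_{y^p}\gamma,\qquad\hat\ell_0=a\sum_p\chi_p\Lambda_{y^p}w_0 .
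\]

\begin{lemma}\label{mean}
The points $y^p$ can be chosen independently of $\om$ and $\kappa$ so that $\ell_0=v_0+\nu_0$, where
\[
\hat v_0=\kappa N\,\Theta_N(Nx)\,\mathbf 1_{[0,1]}(\z),\qquad
\sup_{\theta\in\T^k,\ |t|\le1}[U(\theta)e^{it\pa_z^2}\nu_0]_\infty\lesssim Q^{-20}.
\]
Here $\Theta_N$ converges in the Schwartz space to a nonzero function. Also $\|\nu_0\|_Y\lesssim N^{-k}Q$.
\end{lemma}
\begin{proof}
Choose all coordinates $y^p_j$ independently at random with density $\varphi$. Put $\varphi_1(y)=e^{-y}\varphi(y)$. The Fourier transform of the expectation $\mathbb E\,a\Lambda_yw_0$ is
\[
\kappa N^{1-2k}\prod_j\int\varphi(u)\,\varphi_1\big(\log(|\xi_j|/N)-\la^{-2}u\big)\,du .
\]
So this expectation is $\kappa N\Theta_N(Nx)$ with $\Theta_N$ as stated. The bound in $Y$ follows from \eqref{w0}.

Replacing $\mathbf 1_{[0,1]}$ by $\sum\chi_p$ in $v_0$ changes the bracket by $O(N/P)$. After this replacement, consider one of the functions whose supremum occurs in the bracket, at a fixed point $(\theta,t,x,z)$. It is a sum of $P$ independent centered variables. Each is $O(Q/P)$, because $[U(\theta)a\Lambda_yw_0]_\infty\lesssim N^ka\eta$ and $\|\chi_p\|_{L^1}\le1/P$. By Hoeffding's inequality, the sum exceeds $\kappa QP^{-1/3}=\kappa Q^{-20}$ in modulus with probability at most $4\exp(-cP^{1/3})$.

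These functions have temperate Lipschitz constants, and remain temperate after multiplication by $1+|x|+|z|$. So it suffices to control them at a temperate number of points, and a union bound finishes the proof.
\end{proof}

We fix such points. The next lemma expresses that the planes rarely focus together.

\begin{lemma}\label{rare}
\begin{enumerate}
\item[(i)] Let $\Phi(\theta)=a^2\max_p\sup_{0\le\tau\le T}\|U(\theta)\Lambda_{y^p}g(\tau)\|_{L^\infty}^2$. Then $\int\Phi\,d\theta\to0$ as $N\to\infty$.
\item[(ii)] For almost every $\om$ and every $\kappa$, we have for all large $N$
\[
\int_{1/\log N}^{e^N}[e^{-it\cD}\ell_0]_t^2\,\frac{dt}{\langle t\rangle}\lesssim N^{-k/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use Proposition \ref{gsol}. The Gaussian and the error contribute $O(a\la^k+aN^{-k/8})$ to $\Phi^{1/2}$. By \eqref{Aw}, the curve $e^{-2i\mu\tau A}w_0$, $0\le\tau\le T$, has length $O(M^2\eta)$ in $\|\cdot\|_{5k,M}$. Replacing it by $N^2Q^2$ equally spaced points changes $\Phi^{1/2}$ by $O(N^ka\eta Q^{-2})=O(Q^{-1})$. By \eqref{bern}, these points contribute $O(PN^2Q^2N^k(a\eta)^2)=O(N^{-k}Q^{O(1)})$ to $\int\Phi$.

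(ii) We have $[e^{-it\cD}\ell_0]_t=\Psi(\om t)$, where $\Psi(\theta)=[U(\theta)\ell_0]_0$. The triangle inequality in $p$ and \eqref{bern} give $\int\Psi^2d\theta\lesssim N^{-k}Q^{O(1)}$. For a bounded set $\Omega\subset\R^k$,
\[
\int_\Omega\Psi(\om t)^2d\om\lesssim(1+t^{-1})^k\int\Psi^2d\theta .
\]
So the quantity in (ii) has integral $O(N^{-k}Q^{O(1)})$ over $\Omega$. Chebyshev's inequality and the Borel--Cantelli lemma give the claim for $\kappa=1$. The general case follows by linearity.
\end{proof}

\section{Structure of the nonlinearity}\label{struc}
In this section we assume \eqref{dio}, and $k\ge1$ is arbitrary.

\subsection{The fast oscillations}
Let $\cN^l$ be the Fourier coefficients of $\theta\mapsto\cN_\theta$. Define
\begin{equation}\label{K}
\cK_\theta=-\frac\mu2\sum_{l\ne0}\frac{e^{il\cdot\theta}}{\om\cdot l}\cN^l,\qquad\text{so that}\qquad i\om\cdot\pa_\theta\cK_\theta=\frac\mu2(\cN_\theta-\Fav).
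\end{equation}
By \eqref{dio}, the series is controlled by $2k+1$ derivatives in $\theta$, and each costs two orders in $S^j$. Together with Sobolev's inequality, this shows that $\cK_\theta$ is bounded from $(S^{j+8k})^3$ to $S^j$, uniformly in $\theta$.

\subsection{The high-frequency parts}
The corrector $\cK$ loses derivatives, so the top order needs a separate estimate. Put $s=30k$ and $\delta=1/(200k)$, and abbreviate $U=U(\om t)$.

\begin{prop}\label{lin}
Let $f$ solve \eqref{feq} on $[1,T^*]$. Assume that, for some $\ep_1\le1$,
\[
\|f(t)\|_{S^s}\le\ep_1t^\delta,\qquad\|f(t)\|_{L^\infty_\z L^2_x}\lesssim\ep_1 .
\]
Let $h$ solve $i\pa_th=-(4t^2)^{-1}\pa_\z^2h+t^{-1}\mathcal A(t)h$, where $\mathcal A$ is real linear and $|U\mathcal Ah|\lesssim|Uf|^2|Uh|$ pointwise. Then
\[
\|h(t)\|_{L^2}\lesssim(t/t')^{C\ep_1^2}\|h(t')\|_{L^2}\qquad(1\le t'\le t\le T^*).
\]
\end{prop}
\begin{proof}
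We have $\pa_t\|h\|_{L^2}^2\lesssim t^{-1}\cQ(h)$, where $\cQ(h)=\int|Uf|^2|Uh|^2dx\,d\z$. Consider a window $I=[t,t+t^{3/4}]$ and normalize $\|h(t)\|_{L^2}=1$. Since $\|Uf\|_{L^\infty}\lesssim\ep_1t^\delta$, the function $h$ stays within $O(t^{2\delta-1/4})$ of its free evolution on $I$. In particular it stays bounded. By iteration over windows, it suffices to prove that the mean of $\cQ(h)$ over $I$ is $O(\ep_1^2)$.

On $I$, the function $f$ changes by $O(\ep_1t^{3\delta-1/4})$ in $S^{s-2}$. So we may freeze $f$ at time $t$ and let $h$ evolve freely. Split $h=h_1+h_2+h_3$ by spectral projections. Here $h_1$ is the part with $|\pa_\z|>t^{3/2}$, and $h_2$ is the remaining part with $H>t^{1/(10k)}$. It suffices to treat each piece.

For $h_1$ we use the one-dimensional smoothing estimate \cite{KPV}
\[
\sup_\z\int_\R|e^{i\sigma\pa_\z^2}u(\z)|^2d\sigma\lesssim\||\pa_\z|^{-1/2}u\|_{L^2}^2 .
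\]
With $\sigma=-1/(4t')$ it gives $\sup_\z\int_I\|h_1\|_{L^2_x}^2dt'\lesssim t^{1/2}$. Also $\int\sup_{\theta,x}|U(\theta)f|^2d\z\lesssim\ep_1^2t^{2\delta}$. So the mean of $\cQ(h_1)$ is $O(\ep_1^2t^{2\delta-1/4})$.

For $h_2$, a further splitting lets us assume that the one-dimensional oscillator in a fixed coordinate $y$ exceeds $t^{1/(10k)}/(2k)$. We have $|Uf|\lesssim\ep_1t^\delta\langle y\rangle^{-1}$. The mean of $\|\langle y\rangle^{-1}Uh_2\|_{L^2}^2$ over one period of this oscillator is diagonal in its Hermite basis. The normalized $n$-th Hermite function is $O(n^{-1/12})$ in $L^\infty$ \cite{Th}. So the mean of $\cQ(h_2)$ is $O(\ep_1^2t^{2\delta-1/(60k)})$.

For $h_3$, let $\Pi$ be the projection onto $H\le t^{1/(10k)}$. Then $\cQ(h_3)=\langle\mathcal V(\om t')h_3,h_3\rangle$, where
\[
\mathcal V(\theta,\z)=\Pi\,U(-\theta)\,|U(\theta)f(t,\cdot,\z)|^2\,U(\theta)\,\Pi=\sum_le^{il\cdot\theta}\mathcal V_l(\z)
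\]
is an operator on $L^2_x$. Lemma \ref{basic}(i) gives $\|\mathcal V_0\|\lesssim\ep_1^2$. For $l\ne0$, differentiation in $\theta$ gives
\[
\|\mathcal V_l\|_{C^1_\z}\lesssim\ep_1^2\,t^{2\delta+(2k+1)/(10k)}\,|l|^{-2k-1}.
\]
Since $|\pa_\z|\le t^{3/2}$ on $h_3$, the time derivative of $\langle\mathcal V_lh_3,h_3\rangle$ is $O(t^{-1/2}\|\mathcal V_l\|_{C^1_\z})$. Integrate by parts in time and use \eqref{dio}. The modes $l\ne0$ contribute $O(t^{-1/2}\sum|l|^k\|\mathcal V_l\|_{C^1_\z})=O(\ep_1^2)$ to the mean.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
\subsection{Modified scattering}
\begin{proof}[Proof of Theorem \ref{main1}]
Local theory gives $\|f(1)\|_{S^s}\lesssim\ep$, with $s=30k$. Let $\ep_1=C_1\ep$ with $C_1$ large, and assume $\|f(t)\|_{S^s}\le\ep_1t^\delta$ on $[1,T^*]$. The constants below do not depend on $C_1$.

Put $f^\sharp=f-t^{-1}\cK_{\om t}(f)$. Since $\|\pa_tf\|_{S^{s-2}}\lesssim\ep_1t^{3\delta-1}$, equations \eqref{feq} and \eqref{K} give
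\begin{equation}\label{sharp}
i\pa_tf^\sharp=\frac\mu{2t}\Fav(f^\sharp)+O(\ep_1t^{-3/2}),\qquad f-f^\sharp=O(\ep_1t^{-1/2})
\end{equation}
in $S^{20k}$. For each $\z$, the resonant term conserves the $L^2_x$ norm. Hence $f^\sharp$ and $f$ are $O(\ep_1)$ in $L^\infty_\z L^2_x$.

Apply a word $\Gamma^I$ to \eqref{sharp}, and use \eqref{leib} and Lemma \ref{basic}(i). Gronwall's lemma and induction on the length $|I|$ give
\[
\|\Gamma^If\|_{L^\infty_\z L^2_x}\lesssim\ep_1t^{C\ep_1^2}\qquad(|I|<20k).
\]
By Sobolev's inequality, $\|U\Gamma^If\|_{L^\infty}$ has the same bound for $|I|\le s/2$.

Now take words in $x$, $-i\nabla_x$, $-i\pa_\z$ and $\z-\frac i{2t}\pa_\z$. They commute with the linear part of \eqref{feq}, and define norms equivalent to $S^j$. For $1\le|I|=j\le s$, the function $\Gamma^If$ solves an equation as in Proposition \ref{lin}, with a source of $L^2$ norm $O(\ep_1^2t^{C\ep_1^2-1}\|f\|_{S^{j-1}})$. Start from conservation of mass and use Duhamel's formula inductively. We obtain $\|f\|_{S^s}\lesssim\ep t^{C\ep_1^2}$. This closes the bootstrap for large $C_1$ and small $\ep$. The decay estimate follows from \eqref{self}.

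Finally, let $G^n$ solve \eqref{fr} with $G^n(\frac12\log2^n)=f^\sharp(2^n)$. Then $G^n=O(\ep_1)$ in $L^\infty_\z L^2_x$. Backward integration of \eqref{sharp} gives
\[
\|G^n(\tfrac12\log t)-f^\sharp(t)\|_{L^2\cap L^\infty_\z L^2_x}\lesssim\ep_1t^{-1/2}\qquad(1\le t\le2^n).
\]
Comparing $G^n$ and $G^{n+1}$ at $t=2^n$ and integrating back, we find $G^{n+1}(0)-G^n(0)=O(2^{-n/4})$ in this norm. So $G^n$ converges to a solution $G$ with the same error bound. Since $e^{i\pa_\z^2/4t}f-f=O(\ep_1t^{\delta-1})$ in $L^2$, the theorem follows.
\end{proof}

\subsection{Modified wave operators}
We turn to Theorem \ref{main2}. Fix $\om$ satisfying \eqref{dio} and Lemma \ref{rare}(ii). We construct a solution that is small at a large time $t_0$, and follow it backward. The solutions in the theorem are $\overline{\psi(t_0-t)}$, for large $N$.

\begin{prop}\label{wave}
There is a constant $K$ with the following property. Let $t_1=N^K$ and $t_0=t_1e^{2T/a^2}$. There is a Schwartz solution $\psi$ of \eqref{nls} on $[t_1,t_0]$ such that, as $N\to\infty$,
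\[
\|\psi(t_0)\|_{\Sigma^{k+r}}\to0,\qquad\|\psi(t_1)-e^{-it_1\cD}(b_0+\ell_0)\|_{X_{t_1}}\le N^{-2k}.
\]
\end{prop}
\begin{proof}
Evaluate \eqref{G} at $\tau=\frac12\log(t/t_1)$, and set $W=G+t^{-1}\cK_{\om t}(G)$. By \eqref{K}, $W$ solves \eqref{feq} with residual $O(N^Ct^{-2})$ in $S^{8k}$. Here and below $C$ is independent of $K$. Let $f$ be the exact solution with $f(t_0)=W(t_0)$.

The function $\Phi$ of Lemma \ref{rare} has a temperate Lipschitz constant. So it is within $1/N$ of a smooth function with temperate derivatives. By \eqref{dio}, the mean of $\Phi(\om t')$ over $[t,2t]$ is $\int\Phi+O(N^{-1}+N^C/t)$. For large $K$ we get
\begin{equation}\label{equi}
\int_t^{t'}\Phi(\om t'')\frac{dt''}{t''}\le o(1)\Big(1+\log\frac{t'}t\Big)\qquad(t_1\le t\le t').
\end{equation}

Measure $f-W$ in the norm $\|\cdot\|_{8k,R}$, now taken in all the variables $(x,\z)$. Choose a temperate $R$ so large that $R^{-j}\|\nabla^jU(\theta)W\|_{L^\infty}\le1/N$ for $1\le j\le8k$. For large $K$ we also have $\|U(\om t)W\|_{L^\infty}^2\le2\Phi(\om t)+1/N$. Thus \eqref{gron} applies with
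\[
h\lesssim t^{-1}\big(\Phi(\om t)+N^{-1}\big),\qquad\rho=N^{-1}R^{-k-1}.
\]
By \eqref{equi},
\[
\|f(t)-W(t)\|_{8k,R}\lesssim N^C\int_t^{t_0}(t'/t)^{1/2}t'^{-2}dt'\lesssim N^C/t .
\]
Hence $e^{i\pa_\z^2/4t_1}f(t_1)=G(0)+O(N^{C-K})$ in $S^{8k}$. This proves the second assertion for large $K$.

Let $\sigma=k+r$. Since $G$ is supported in $0\le\z\le1$, formula \eqref{self} gives
\[
\|\psi(t_0)\|_{\Sigma^\sigma}\lesssim\|H^{\sigma/2}G(T/a^2)\|_{L^2}+N^{C-K}.
\]
Use Proposition \ref{gsol}. The Gaussian contributes $O(a\la^\sigma)=O(aQ^2)$, and the error contributes $O(aN^{\sigma-9k/8})$. It remains to bound the linear wave. The set where some $\chi_p\in(0,1)$ has measure at most $2/P$, and contributes $O(P^{-1/2}a\eta N^\sigma)=O(P^{-1/2}QN^r)$.

Where $\chi_p=1$, the wave is $ac_2\Lambda_{y^p}e^{-2i\mu TA}w_0$. Its weighted norm is $O(a\eta(M/\la)^\sigma)$, and its derivatives are bounded by Lemma \ref{slow}. So it contributes at most a constant times
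\[
a\eta\,(\la^{-3/2}N)^\sigma\lesssim N^{1+r}\la^{-k/2}=N^{-1/2}.
\]
All four contributions tend to zero.
\end{proof}

\subsection{Formation of the bump}\label{focus}
Let $t_2=1/\log N$. Let $\ell$, $v$, $\nu$ be the linear solutions with data $\ell_0$, $v_0$, $\nu_0$ at $t=0$.

\medskip\noindent
\underline{The interval $[t_2,t_1]$.}
Let $b$ solve \eqref{nls} with $b(t_1)=e^{-it_1\cD}b_0$. In the norm $\|\cdot\|_{6k,1}$ with values in $Z_t$, this datum has size $O(a\la^{6k}P^2)=O(aQ^{O(1)})$. The square of this size times $\log t_1$ tends to zero. By \eqref{Zt}, the solution $b$ exists on $[-1,t_1]$ with the same bound. Thus
\begin{equation}\label{b}
[b]_t+[b]_\infty\lesssim aQ^{O(1)}\le Q^{-20}.
\end{equation}

Each term in the residual of $W=b+\ell$ contains a factor $\ell$, and $\|\ell\|_{X_t}\lesssim N^{-k}Q^{O(1)}$. By \eqref{b} and Lemma \ref{rare}(ii),
\[
\int_{t_2}^{t_1}([b]_t+[\ell]_t)^2\frac{dt}{\langle t\rangle}\lesssim N^{-k/4}Q^{O(1)} .
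\]
Apply \eqref{prod} and \eqref{gron} in $X_t$ with $\rho=N^{-k-1}$. We find that $\psi$ exists down to $t_2$, and
\begin{equation}\label{t2}
\|(\psi-b-\nu-v)(t_2)\|_Y\lesssim N^{-5k/4}Q^{O(1)}\le N^{-k}Q^{-20}.
\end{equation}

\noindent
\underline{The background.}
On $[-1,t_2]$, the residual of $b+\nu$ is $O(N^{-k}Q^{-39})$ in $Y$, by \eqref{prod}, \eqref{b} and Lemma \ref{mean}. Let $B$ be the exact solution equal to $b+\nu$ at $t_2$. By \eqref{gron}, it exists on this interval and $\|B-b-\nu\|_Y\lesssim N^{-k}Q^{-39}$. It belongs to every $\Sigma^s$. Sobolev's inequality and the equation give
\begin{equation}\label{B}
\langle x\rangle^2|B|+|x||\nabla_xB|+|\pa_tB|\lesssim N^2Q^{-20}\le N^{-10}.
\end{equation}

\noindent
\underline{The bump.}
Put $m=\kappa^2N^{2-2k}$. Let $\tilde v$ solve \eqref{nls} with $\tilde v(t_2)=v(t_2)$. The generators
\[
J_j=\cos(2\om_jt)x_j+i\sin(2\om_jt)\nabla_{x_j},\qquad J_j'=\sin(2\om_jt)x_j-i\cos(2\om_jt)\nabla_{x_j}
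\]
commute with $i\pa_t-\cD$. Let $\tn u$ be the sum of the $L^2$ norms of all words of length at most $6k$ in $NJ_j$, $N^{-1}J_j'$ and $-i\pa_z$, applied to $u$. By Lemma \ref{mean}, $\tn v\simeq\|v\|_{L^2}\simeq m^{1/2}$.

Up to conjugation by a quadratic phase, $J_j$ is $i\sin(2\om_jt)\nabla_{x_j}$. So Sobolev's inequality and \eqref{leib} give, for $0<t\le t_2$,
\[
[u]_\infty\lesssim(Nt)^{-k}\tn u,\qquad\tn{\,|u|^2u\,}\lesssim(Nt)^{-2k}\tn u^3 .
\]
The constants in these estimates do not depend on $\kappa$. We now set
\[
t_*=L_0N^{-2},\qquad\kappa^2=c_0L_0^{2k-1},
\]
where $c_0$ is small and $L_0\ge1$ will be large. Then $\int_{t_*}^{t_2}m(Nt)^{-2k}dt\le c_0$. Hence $\tilde v$ exists on $[t_*,t_2]$ and
\begin{equation}\label{vt}
\tn{\tilde v-v}\lesssim c_0m^{1/2},\qquad[\tilde v]_\infty\lesssim N,\qquad\int_{t_*}^{t_2}[\tilde v]_\infty^2dt\lesssim1 ,
\end{equation}
with constants independent of $L_0$.

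By \eqref{prod}, the residual of $b+\nu+\tilde v$ is $O(N^{-k}Q^{-18})$ in $Y$. From \eqref{t2} and \eqref{gron}, $\psi$ exists down to $t_*$, and $u=\psi-B$ satisfies
\begin{equation}\label{u}
\|u(t_*)-\tilde v(t_*)\|_Y\lesssim_{L_0}N^{-k}Q^{-18}.
\end{equation}

Since $x_j=\cos(2\om_jt)J_j+\sin(2\om_jt)J'_j$, we have $\|xv(t_*)\|_{L^2}\lesssim L_0N^{-1}m^{1/2}$. Moreover, the $z$-profile of $v(t_*)$ converges in $L^2$ as $N\to\infty$. So half of the mass of $v(t_*)$ lies in a set $\{|x|\le CL_0/N,\ |z|\le C\}$. Fix $c_0$ so small that, by \eqref{vt} and \eqref{u}, $u(t_*)$ has mass $\gtrsim m$ in this set. By H\"older's inequality, for large $N$,
\begin{equation}\label{L4}
\|u(t_*)\|_{L^4}^4\gtrsim m^2(N/L_0)^{2k}=c_0L_0^{-1}mN^2,
\end{equation}
with a constant independent of $L_0$. As $\|u(t_*)\|_{L^2}^2\lesssim m$, this and \eqref{B} give $\|\psi(t_*)\|_{L^\infty}\gtrsim_{L_0}N$. The first part of Theorem \ref{main2} is proved.

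\subsection{Blow-up}
\begin{proof}[End of the proof of Theorem \ref{main2}]
Let $\mu=-1$, and suppose that $\psi$ extends to $[-1,t_*]$. For $u=\psi-B$ put
\[
V=\sum_j\om_j^{-1}\|x_ju\|_{L^2}^2,\qquad\cP=\operatorname{Im}\int\bar u\,x\cdot\nabla_xu,\qquad E=\langle\cD u,u\rangle-\tfrac12\|u\|_{L^4}^4,
\]
and
\[
q(t)=V(t_*)+4\cP(t_*)(t-t_*)+4E(t_*)(t-t_*)^2 .
\]

\noindent
\underline{Negativity of $q$.}
Completing the square gives, with $u=u(t_*)$,
\[
q(0)=\sum_j\om_j^{-1}\|(x_j+2i\om_jt_*\nabla_{x_j})u\|_{L^2}^2+4t_*^2\Big(\sum_j\om_j\|x_ju\|_{L^2}^2+\|\pa_zu\|_{L^2}^2\Big)-2t_*^2\|u\|_{L^4}^4 .
\]
The operator in the first sum is $J_j+O(t_*^2)x_j+O(t_*^3)\nabla_{x_j}$. By \eqref{vt} and \eqref{u}, the first two terms are together at most $(C+o(1))mN^{-2}$, with $C$ independent of $L_0$. By \eqref{L4}, $t_*^2\|u\|_{L^4}^4\gtrsim c_0L_0mN^{-2}$. Fix $L_0$ so large that $q(0)\le-3mN^{-2}$. Since $\cP(t_*)=O(m)$ and $E(t_*)=O(mN^2)$, there is $c>0$ such that
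\begin{equation}\label{neg}
q(t)\le-2mN^{-2}\qquad(-cN^{-2}\le t\le0).
\end{equation}

\noindent
\underline{The virial inequality with a background.}
Both $\psi$ and $B$ solve \eqref{nls}. Hence
\[
i\pa_tu=\cD u-|u|^2u-\pa_{\bar u}\cG,\qquad
\cG=\tfrac12\big(|B+u|^4-|B|^4-|u|^4\big)-2\operatorname{Re}(|B|^2\bar Bu).
\]
The monomials of $\cG$ have degree two or three in $(u,\bar u)$. Put $\mathcal R=N^{-10}(\|u\|_{L^2}^2+\|u\|_{L^4}^4)$. By \eqref{B}, the three quantities
\[
\int\cG,\qquad\frac d{dt}\|u\|_{L^2}^2,\qquad\frac d{dt}\Big(E-\int\cG\Big)
\]
are $O(\mathcal R)$. In the last one, only the time derivative of $B$ contributes. The usual virial computation gives $V'=4\cP+O(\mathcal R)$ and
\begin{align*}
\cP'&=2\sum_j\om_j\big(\|\nabla_{x_j}u\|_{L^2}^2-\|x_ju\|_{L^2}^2\big)-k\|u\|_{L^4}^4+O(\mathcal R)\\
&\le2E-(k-1)\|u\|_{L^4}^4+O(\mathcal R).
\end{align*}
Here the extra term in $\cP'$ is $-\operatorname{Re}\int\overline{\pa_{\bar u}\cG}\,(2x\cdot\nabla_xu+2ku)$. It is $O(\mathcal R)$ because, after integration by parts, the derivative falls only on $x$ and $B$.

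Let $I(t)=\int_t^{t_*}\|u\|_{L^4}^4dt'$ for $-1\le t\le t_*$. The mass estimate gives $\|u(t)\|_{L^2}^2\lesssim m+N^{-10}I(t)$. Integrating the other relations, we obtain
\begin{equation}\label{vir}
0\le V(t)\le q(t)+CN^{-10}\big(N^2m+I(t)\big)-\int_t^{t_*}I\,dt' .
\end{equation}

The same computation applies to $\psi$ itself, with no error terms. Since $\|\psi(t_*)\|_{\Sigma^1}\lesssim1$, its virial inequality at $t=-1$ gives
\[
\int_{-1}^{t_*}\int_t^{t_*}\|\psi\|_{L^4}^4\,dt'\,dt\lesssim1 .
\]
As $B$ is bounded in $L^2\cap L^\infty$, the function $\mathcal J(t)=mN^{-2}+\int_t^{t_*}I\,dt'$ is therefore $O(1)$.

On the other hand, \eqref{neg} and \eqref{vir} give $-\mathcal J'=I\gtrsim N^{10}\mathcal J$ on $[-cN^{-2},0]$. Hence
\[
\mathcal J(-cN^{-2})\ge mN^{-2}e^{c'N^8}=\kappa^2N^{-2k}e^{c'N^8}.
\]
This is a contradiction for large $N$. So $\overline{\psi(t_0-t)}$ blows up at a time at most $t_0+1$.
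\end{proof}

\end{document}
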